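\documentclass[11pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Wg}{Wg}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathrm I}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\ketbra}[2]{|#1\rangle\langle #2|}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Random repeated quantum interactions in large dimension]{Spectral gap, invariant states and cutoff\\ for random repeated quantum interactions}
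\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $d$-dimensional quantum system interacts repeatedly, through one Haar-distributed unitary, with copies of a $k$-dimensional environment in a state $\beta$. Nechita and Pellegrini proved that the system almost surely converges to a unique invariant state. We determine the rate and the limit when $d$ is large. The second eigenvalue of the channel has modulus $(1+o(1))\sqrt{\Tr[\beta^2]/k}$ in probability, uniformly in $k\geq2$ and in $\beta$. For fixed $k$ and $\beta$, the rescaled spectrum of the invariant state converges, without outliers, to the solution of a free cumulant equation, which is a Marchenko--Pastur law when $\beta$ is pure. The trace distance to equilibrium has a cutoff after $\log d/(\log k+S(\beta))$ interactions, with a Gaussian profile unless $\beta$ is proportional to a projector. The proofs rest on a comparison between the moments of the centered channel and those of a single random matrix which depends on neither $k$ nor $\beta$.
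\end{abstract}

\maketitle

\section{Introduction}

In the model of repeated quantum interactions \cite{AP}, a system with state space $\C^d$ meets, one after another, fresh copies of an environment $\K=\C^k$ prepared in a state $\beta$. Each meeting acts on the system by the channel
\[\Phi(\rho)=\Tr_\K[U(\rho\otimes\beta)U^*].\]
Nechita and Pellegrini \cite{NP} proved that, for a Haar unitary $U$, the second largest eigenvalue of $\Phi$ almost surely satisfies $|\lambda_2|<1$. The iterates $\Phi^n(\rho)$ then converge to a state $\rho_\infty$, whose law they named the \emph{asymptotic induced measure}. Their argument is algebraic. It gives neither the speed of convergence nor the spectrum of $\rho_\infty$.

The speed has since been studied for pure $\beta$. Bruzda, Cappellini, Sommers and \.Zyczkowski \cite{BCSZ} predicted from numerics that $|\lambda_2|\approx k^{-1/2}$. The closest rigorous result is that of Gonz\'alez-Guill\'en, Junge and Nechita \cite{GJN}, who used singular values to obtain a gap which stays open as $d\to\infty$, for fixed $k\geq169$. Upper bounds of order $k^{-1/2}$ for models with independent Kraus operators appear in \cite{LPG,LY}. For the different model of an average of $k$ Haar unitary conjugations, Timhadjelt \cite{Tim}, following Hastings \cite{Has}, proved an upper bound with the constant one. She points out that a matching lower bound on $|\lambda_2|$ does not follow from her estimates.

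As for the invariant state, its entropy is bounded from below in \cite{GJN}, and it is shown in \cite{KNPPZ} to approach $\I/d$ when $\beta$ is pure and $k=d^2$. The spectrum of the one-step output $\Phi(\I/d)$ is described in \cite{PPZ} for pure $\beta$ and $k\to\infty$. Leontica and Green \cite{LG} derived a Marchenko--Pastur law for matrix product states with independent tensors, which corresponds to drawing a new unitary at each step.

In this work the unitary is drawn once, and both $k\geq2$ and $\beta$ are arbitrary. Put
\[\theta=\sqrt{\Tr[\beta^2]/k}.\]
Our main result, Theorem \ref{thm:gap}, is the two-sided estimate
\[|\lambda_2|=\theta\,\bigl(1+O(d^{-1/4}\log d)\bigr)\quad\text{with probability }1-O(d^{-1/4}),\]
with absolute constants. It proves the prediction of \cite{BCSZ} on $|\lambda_2|$ in every regime of $k$ and extends it to mixed environments. We also find the limiting spectrum of the asymptotic induced ensemble (Theorem \ref{thm:law}), and we prove a cutoff for the convergence to $\rho_\infty$ (Theorem \ref{thm:cutoff}). We do not address the other prediction of \cite{BCSZ}, on the distribution of the eigenvalues of $\Phi$ inside the disc.

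All three results come from one moment inequality. Comparisons of random channels with Gaussian models were used in \cite{Pis,GJN}; they lose a constant factor at each application of the channel. Our starting point is instead the centered Weingarten calculus of Bordenave and Collins \cite{BC}. We dominate it term by term, with no loss, by the moments of a quotient of two Gaussian matrices.

Section \ref{sec:model} describes the model, and Section \ref{sec:moments} proves the moment comparison. The spectral gap is computed in Section \ref{sec:gap}. The last two sections deal with the invariant state (Section \ref{sec:state}) and with the cutoff (Section \ref{sec:cutoff}).

We end with some notation. We write $[m]=\{1,\dots,m\}$. For a matrix, $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the operator, trace and Hilbert--Schmidt norms. For a linear map $T$ on $\M_d(\C)$, $\|T\|_{2\to2}$ is the norm induced by $\|\cdot\|_2$, and the entries of $T$ are
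\[T_{xx',yy'}=\langle e_x,T(\ketbra{e_y}{e_{y'}})e_{x'}\rangle .\]
We put $\Ad_A(X)=AXA^*$. The constants $C$ and $d_0$, and those in $O(\cdot)$, are absolute unless $k$ and $\beta$ have been fixed. An event has \emph{overwhelming probability} if its probability is at least $1-e^{-\sqrt d/5}$ for $d\geq d_0$. In almost sure statements, the unitaries for different $d$ are taken independent.

\section{The repeated interaction model and the centered channel}\label{sec:model}

Throughout, $k\geq2$, $N=dk$, and $U$ is Haar distributed on $\U(N)$. Diagonalize $\beta=\sum_jb_j\ketbra{f_j}{f_j}$ and write $U=\sum_{i,j}U_{ij}\otimes\ketbra{f_i}{f_j}$ with $U_{ij}\in\M_d(\C)$. Then
\[\Phi=\sum_{j=1}^kb_j\Phi_j,\qquad \Phi_j(X)=\sum_{i=1}^kU_{ij}XU_{ij}^*,\]
and each $\Phi_j$ is a channel with $k$ Kraus operators. We list the eigenvalues of $\Phi$ with multiplicity as $\lambda_1=1,\lambda_2,\dots,\lambda_{d^2}$, in order of non-increasing modulus. For $a\in\R_+^k$ let
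\[\theta(a)=\Bigl(\frac1k\sum_ja_j^2\Bigr)^{1/2},\]
so that $\theta=\theta(b)\leq 2^{-1/2}$.

The mean of each $\Phi_j$ is the depolarizing channel $\Pi(X)=\Tr[X]\,\I/d$. We work with the centered maps $\Delta_j=\Phi_j-\Pi$ and $\Delta=\Phi-\Pi=\sum_jb_j\Delta_j$. Their entries are
\begin{equation}\label{eq:entries}
(\Delta_j)_{xx',yy'}=\sum_{i=1}^k\Bigl(U_{(x,i),(y,j)}\overline{U_{(x',i),(y',j)}}-\frac{\delta_{xx'}\delta_{yy'}}N\Bigr).
\end{equation}

\begin{lem}\label{lem:centered}
The following hold for every $U$.
\begin{enumerate}
\item If $\Tr X=0$, then $\Phi_{j_1}\cdots\Phi_{j_n}(X)=\Delta_{j_1}\cdots\Delta_{j_n}(X)$.
\item The eigenvalues of $\Delta$ are $0,\lambda_2,\dots,\lambda_{d^2}$.
\item $\Phi^n(\I)=\sum_{\ell=0}^n\Delta^\ell(\I)$ for all $n\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\Delta_j$ takes values in the hyperplane of traceless matrices and agrees there with $\Phi_j$, which gives (1). On the quotient by this hyperplane, $\Phi$ acts as $1$ and $\Delta$ as $0$, which gives (2). Finally, $\Phi(\I)=\I+\Delta(\I)$ and $\Phi(\Delta^\ell(\I))=\Delta^{\ell+1}(\I)$ for $\ell\geq1$, so (3) follows by induction.
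\end{proof}

\section{Moments of random quantum channels}\label{sec:moments}

By Lemma \ref{lem:centered}, we need to control long products of centered maps. We first recall the integration formulas that will be used.

For $\pi\in\Sym_m$, let $\#\pi$ be its number of cycles, $f(\pi)$ its number of fixed points, and $|\pi|=m-\#\pi$. For multi-indices $x,x'$ put $\delta_\pi(x,x')=\prod_t\delta_{x_t,x'_{\pi(t)}}$. A \emph{monotone factorization} of $\pi$ of length $r$ is an expression $\pi=(s_1\,t_1)\cdots(s_r\,t_r)$ with $s_i<t_i$ and $t_1\leq\dots\leq t_r$. Let $M_r(\pi)$ be the number of these. We have the elementary identities
\begin{equation}\label{eq:gf}
\sum_{\alpha\in\Sym_m}z^{|\alpha|}=\prod_{t=0}^{m-1}(1+tz),\qquad
\sum_{\pi\in\Sym_m}\sum_{r\geq0}M_r(\pi)z^r=\prod_{t=0}^{m-1}\frac1{1-tz}.
\end{equation}

\begin{prop}[\cite{CS,MN}]\label{prop:wg}
For $m\leq N$,
\[\E\prod_{t=1}^mU_{p_tq_t}\overline{U_{p'_tq'_t}}=\sum_{\sigma,\tau\in\Sym_m}\delta_\sigma(p,p')\delta_\tau(q,q')\Wg(\sigma^{-1}\tau,N).\]
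The Weingarten function $\Wg(\cdot,z)$ is a class function, given for $|z|>m-1$ by the absolutely convergent series $\Wg(\pi,z)=\sum_{r\geq0}(-1)^rz^{-m-r}M_r(\pi)$.
\end{prop}

For $\sigma,\tau\in\Sym_m$, let $M_r(\sigma,\tau)$ count the monotone factorizations of $\sigma^{-1}\tau$ of length $r$ in which every common fixed point of $\sigma$ and $\tau$ occurs in some factor. For $a\in\R_+^k$ put
\[p_\tau(a)=\sum_{j\in[k]^m}\delta_\tau(j,j)\,a_{j_1}\cdots a_{j_m}=\prod_{c\text{ cycle of }\tau}\ \sum_{i=1}^ka_i^{\,\mathrm{length}(c)}.\]
The identity in the next lemma is an instance of the centered calculus of \cite{BC}. The inequality is what makes all our estimates uniform in $k$ and $\beta$.

\begin{lem}\label{lem:key}
Let $m\leq d$. For all $j\in[k]^m$ and $x,x',y,y'\in[d]^m$,
\begin{equation}\label{eq:centeredwg}
\E\prod_{t=1}^m(\Delta_{j_t})_{x_tx'_t,y_ty'_t}=\sum_{\sigma,\tau}\delta_\sigma(x,x')\delta_\tau(y,y')\delta_\tau(j,j)\,k^{\#\sigma}\sum_{r\geq0}\frac{(-1)^rM_r(\sigma,\tau)}{N^{m+r}}.
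\end{equation}
Moreover, for all $\sigma,\tau,r$ and all $a\in\R_+^k$,
\begin{equation}\label{eq:key}
k^{\#\sigma}p_\tau(a)\,\frac{M_r(\sigma,\tau)}{N^{m+r}}\leq\theta(a)^m\,\frac{M_r(\sigma^{-1}\tau)}{d^{m+r}}.
\end{equation}
\end{lem}

\begin{proof}
Insert \eqref{eq:entries} and expand the product according to the set $A\subset[m]$ of factors in which the constant term is chosen. Apply Proposition \ref{prop:wg} to the remaining factors, and extend the two permutations of $[m]\setminus A$ by the identity on $A$. Summing over the indices $i_1,\dots,i_m$ gives $k^{\#\sigma}$.

Let $F$ be the set of common fixed points of $\sigma$ and $\tau$, and let $\pi=\sigma^{-1}\tau$. The coefficient of $\delta_\sigma(x,x')\delta_\tau(y,y')\delta_\tau(j,j)k^{\#\sigma}$ is
\[\sum_{A\subset F}(-N)^{-|A|}\Wg(\pi|_{[m]\setminus A},N)=\sum_{r\geq0}\frac{(-1)^r}{N^{m+r}}\sum_{A\subset F}(-1)^{|A|}M_r(\pi|_{[m]\setminus A}).\]
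Here $M_r(\pi|_{[m]\setminus A})$ counts the monotone factorizations of $\pi$ in which no point of $A$ occurs. By inclusion--exclusion the inner sum is $M_r(\sigma,\tau)$, and \eqref{eq:centeredwg} follows.

For \eqref{eq:key} we may assume that $M_r(\sigma,\tau)>0$. Take a factorization counted by this number. A point which occurs in exactly one factor is moved by the product, so each point of $F$ occurs at least twice. A point fixed by exactly one of $\sigma,\tau$ is moved by $\pi$, so it occurs at least once. There are $2r$ occurrences in all, and hence
\[f(\sigma)+f(\tau)\leq2r.\]
Next, $\#\sigma\leq(m+f(\sigma))/2$. Since $\sum_ia_i\leq\sqrt k\,\|a\|_2$ and $\sum_ia_i^\ell\leq\|a\|_2^\ell$ for $\ell\geq2$, we also have $p_\tau(a)\leq k^{f(\tau)/2}\|a\|_2^m$. Therefore
\[k^{\#\sigma}p_\tau(a)\leq k^{m/2+r}\|a\|_2^m=k^{m+r}\theta(a)^m.\]
We conclude using $N=dk$ and $M_r(\sigma,\tau)\leq M_r(\pi)$.
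\end{proof}

Summing the right-hand side of \eqref{eq:key} over $r$ leads to the positive function
\[\Wg^+(\pi)=\sum_{r\geq0}d^{-m-r}M_r(\pi)=(-1)^m\Wg(\pi,-d).\]
This function also arises from a random matrix. Let $G$ and $H$ be independent matrices of sizes $d\times d$ and $d\times2d$, with i.i.d.\ standard complex Gaussian entries, and set
\[Q=HH^*,\qquad Z=Q^{-1/2}G.\]
The moments of the inverse Wishart matrix are known (\cite{GLM}; see also \cite[Sections 2 and 3]{CMS}): for $m\leq d$,
\[\E\prod_{t=1}^m(Q^{-1})_{x_tx'_t}=\sum_{\pi\in\Sym_m}\delta_\pi(x,x')\Wg^+(\pi).\]
Conditionally on $Q$, the columns of $Z$ are independent Gaussian vectors with covariance $Q^{-1}$. Wick's formula thus gives, for $m\leq d$,
\begin{equation}\label{eq:Zmoments}
\E\prod_{t=1}^mZ_{x_ty_t}\overline{Z_{x'_ty'_t}}=\sum_{\sigma,\tau}\delta_\sigma(x,x')\delta_\tau(y,y')\Wg^+(\sigma^{-1}\tau).
\end{equation}

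\begin{thm}\label{thm:comparison}
For $m\leq d$, $a\in\R_+^k$ and all $x,x',y,y'\in[d]^m$,
\[\sum_{j\in[k]^m}a_{j_1}\cdots a_{j_m}\,\Bigl|\E\prod_{t=1}^m(\Delta_{j_t})_{x_tx'_t,y_ty'_t}\Bigr|\leq\theta(a)^m\,\E\prod_{t=1}^m(\Ad_Z)_{x_tx'_t,y_ty'_t}.\]
\end{thm}

\begin{proof}
Take absolute values term by term in \eqref{eq:centeredwg}. The sum over $j$ produces $p_\tau(a)$. Now apply \eqref{eq:key}, sum over $r$, and compare with \eqref{eq:Zmoments}, noting that $(\Ad_Z)_{xx',yy'}=Z_{xy}\overline{Z_{x'y'}}$.
\end{proof}

It remains to show that the powers of $Z$ grow only polynomially. Powers of unitarily invariant matrices were estimated by Weingarten calculus in \cite{BG}. We need high moments of the operator norm, and we obtain them from the classical reduction of a Gaussian matrix to Hessenberg form.

\begin{lem}\label{lem:Z}
Let $d\geq d_0$, $1\leq n\leq d^{1/4}$ and $s=2\lfloor d/(4n^2)\rfloor$. Then $\E\|Z^n\|^{2s}\leq(101\,n^2)^s$.
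\end{lem}

\begin{proof}
Note that $\sqrt d/4\leq d/(4n^2)\leq s\leq d/(2n^2)$, and put $m=ns\leq d/2$. Let $A$ be a fixed matrix with $q$ columns and let $v$ be uniform on the unit sphere of $\C^q$. We have $\|Av\|\geq\|A\|\,|\langle w,v\rangle|$ for a top singular vector $w$, and $\E|\langle w,v\rangle|^{2\ell}=\binom{q+\ell-1}{\ell}^{-1}$. Hence, for every integer $\ell\geq1$,
\begin{equation}\label{eq:sphere}
\|A\|^{2\ell}\leq\binom{q+\ell-1}{\ell}\,\E_v\|Av\|^{2\ell}.
\end{equation}

Fix a unit vector $v_1\in\C^d$. By the Gram--Schmidt procedure, choose orthonormal vectors $v_1,\dots,v_n$ such that, for $t<n$, the vector $v_{t+1}$ is a measurable function of $Q,Gv_1,\dots,Gv_t$ and $Zv_t\in\operatorname{span}(v_1,\dots,v_{t+1})$. Given $Q,Gv_1,\dots,Gv_t$, the restriction of $G$ to the orthogonal complement of $v_1,\dots,v_t$ is still standard Gaussian. So $Gv_1,\dots,Gv_n$ are independent standard Gaussian vectors, independent of $Q$. It follows that $[Zv_1,\dots,Zv_n]$ has the law of the matrix $Z_{[n]}$ formed by the first $n$ columns of $Z$.

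If $P$ is the projector on $\operatorname{span}(v_1,\dots,v_n)$, then $Z^nv_1=(ZP)^nv_1$. Together with \eqref{eq:sphere} for $q=n$, this gives
\[\E\|Z^nv_1\|^{2s}\leq\E\|Z_{[n]}\|^{2m}\leq\binom{n+m-1}{m}\E\|Ze_1\|^{2m}.\]
By \eqref{eq:Zmoments} and \eqref{eq:gf},
\[\E\|Ze_1\|^{2m}=\prod_{t=0}^{m-1}\frac{d+t}{d-t}\leq e^{2m^2/d}\leq e^s.\]
We apply \eqref{eq:sphere} once more, with $A=Z^n$ and $q=d$, and obtain
\[\E\|Z^n\|^{2s}\leq\binom{d+s}{s}\binom{n+ns}{n}e^s\leq(5en^2)^s\,\bigl(e(1+s)\bigr)^n\,e^s.\]
For large $d$ we have $n\log(e(1+s))\leq d^{1/4}\log(ed)\leq s$. The lemma follows, since $5e^3<101$.
\end{proof}

\begin{prop}\label{prop:norm}
Let $d\geq d_0$, $1\leq n\leq d^{1/4}$ and $a\in\R_+^k$. Consider deterministic coefficients $0\leq c_j\leq a_{j_1}\cdots a_{j_n}$, for $j\in[k]^n$, and let $\Lambda=\sum_jc_j\Delta_{j_1}\cdots\Delta_{j_n}$. With probability at least $1-2d^2e^{-\sqrt d/4}$,
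\[\max\bigl(\|\Lambda\|_{2\to2},\ \|\Lambda(\I)\|\bigr)\leq300\,n^2\,\theta(a)^n.\]
\end{prop}

\begin{proof}
Let $s$ be the even integer of Lemma \ref{lem:Z}. Both $T=\Lambda$ and $T=\Ad_{Z^n}$ preserve self-adjointness, so they satisfy $\overline{T_{xx',yy'}}=T_{x'x,y'y}$. Thus $\Tr[(TT^*)^{s/2}]$ and $\Tr[T(\I)^s]$ are sums of products of $s$ entries of $T$, and the sums are the same for the two maps.

Expand each entry of $\Lambda$ in entries of the $\Delta_j$, and each entry of $\Ad_{Z^n}=(\Ad_Z)^n$ in entries of $\Ad_Z$. Theorem \ref{thm:comparison} with $m=ns$ yields
\begin{align*}
\E\|\Lambda\|_{2\to2}^s&\leq\E\Tr[(\Lambda\Lambda^*)^{s/2}]\leq\theta(a)^{ns}\,\E\Tr[(\Ad_{Z^n}\Ad_{Z^n}^*)^{s/2}],\\
\E\|\Lambda(\I)\|^s&\leq\E\Tr[\Lambda(\I)^s]\leq\theta(a)^{ns}\,\E\Tr[(Z^n(Z^n)^*)^s].
\end{align*}
Both right-hand sides are at most $d^2\theta(a)^{ns}\E\|Z^n\|^{2s}\leq d^2(101\,n^2\theta(a)^n)^s$. We conclude by Markov's inequality, using $101e<300$ and $s\geq\sqrt d/4$.
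\end{proof}

\section{Repeated Haar interactions and the spectral gap}\label{sec:gap}

Proposition \ref{prop:norm} bounds $|\lambda_2|$ from above. Since $\Delta$ is not normal, norms of its powers do not give a lower bound. We use instead the power sums
\[T_n=\theta^{-n}\Tr[\Delta^n]=\sum_{i\geq2}(\lambda_i/\theta)^n,\]
which are real because $\Delta$ preserves self-adjointness. The next lemma computes their low moments for $n$ as large as a power of $d$.

\begin{lem}\label{lem:traces}
Let $d\geq d_0$, $L=\lfloor d^{1/4}\rfloor$ and $q\in\{2,4\}$. For odd integers $n_1,\dots,n_q\in[L,2L]$,
\[\E[T_{n_1}\cdots T_{n_q}]=\sum_{\text{pairings of }[q]}\ \prod_{\text{pairs }\{u,v\}}n_u\,\delta_{n_un_v}+O(L^q/d).\]
\end{lem}

\begin{proof}
Let $m=n_1+\dots+n_q\leq8L$, and let $\gamma\in\Sym_m$ have cycles of lengths $n_1,\dots,n_q$. Its centralizer has at most $K=q!\,(2L)^q$ elements. We have
\[\prod_{u=1}^q\Tr[\Delta^{n_u}]=\sum_{x,x'\in[d]^m}\prod_{t=1}^m\Delta_{x_tx'_t,\,x_{\gamma(t)}x'_{\gamma(t)}}.\]
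In \eqref{eq:centeredwg}, the pair $(\sigma,\tau)$ imposes $x=x'\circ\sigma$ and $x\circ\gamma=x'\circ\gamma\tau$. This system has $d^{m-|\alpha|}$ solutions, where $\alpha=\tau^{-1}\gamma^{-1}\sigma\gamma$. Hence
\begin{equation}\label{eq:Tsum}
\E[T_{n_1}\cdots T_{n_q}]=\theta^{-m}\sum_{\sigma,\tau,r}(-1)^r\,d^{m-|\alpha|}\,k^{\#\sigma}p_\tau(b)\,\frac{M_r(\sigma,\tau)}{N^{m+r}}.
\end{equation}
By \eqref{eq:key}, the term indexed by $(\sigma,\tau,r)$, including the factor $\theta^{-m}$, has modulus at most $d^{-|\alpha|-r}M_r(\pi)$, where $\pi=\sigma^{-1}\tau$.

We first bound the terms with $|\alpha|+r>0$. The product $\pi\alpha=\sigma^{-1}\gamma^{-1}\sigma\gamma$ is a commutator, and this has two consequences. First, $\pi\alpha$ is even, so $|\alpha|+r$ is even whenever $M_r(\pi)>0$. Second, $(\pi,\alpha)$ determines $\sigma^{-1}\gamma^{-1}\sigma$, so it arises from at most $K$ pairs $(\sigma,\tau)$. By \eqref{eq:gf},
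\[\sum_{\alpha,\pi,r}M_r(\pi)z^{|\alpha|+r}=\prod_{t=0}^{m-1}\frac{1+tz}{1-tz}.\]
The coefficients of this series are bounded by those of $\prod_t(1-2tz)^{-1}$, and hence by those of $(1-m^2z)^{-1}$. The terms under consideration therefore contribute at most
\[K\sum_{\ell\geq2}(m^2/d)^\ell=O(L^q/d).\]

In the remaining terms, $r=0$ and $\alpha$ is the identity. Such a term is non-zero only if $\sigma=\tau$ commutes with $\gamma$ and has no fixed point. Its value is the product, over the cycles of $\sigma$, of the weights
\[w_\ell=\theta^{-\ell}k^{1-\ell}\sum_jb_j^\ell,\]
where $\ell$ is the length of the cycle. We have $w_2=1$, and $w_\ell\leq k^{1-\ell/2}\leq2^{-\ell/6}$ for $\ell\geq3$.

The union of the cycles of $\sigma$ of length at least $3$ is invariant under $\gamma$. If it is non-empty, it has at least $L$ points, so these terms contribute at most $K2^{-L/6}=O(L^q/d)$. If it is empty, $\sigma$ is an involution without fixed points and has weight $1$. It permutes the cycles of $\gamma$ and preserves none of them, because their lengths are odd. It therefore matches them in pairs of equal length, and two cycles of length $n$ can be matched in exactly $n$ ways. This gives the main term.
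\end{proof}

\begin{thm}\label{thm:gap}
There is an absolute constant $C$ such that, for all $d\geq2$, all $k\geq2$ and every density matrix $\beta\in\M_k(\C)$,
\[\P\left(\,\left|\frac{|\lambda_2|}{\sqrt{\Tr[\beta^2]/k}}-1\right|\leq\frac{C\log d}{d^{1/4}}\,\right)\geq1-\frac C{d^{1/4}}.\]
The upper bound on $|\lambda_2|$ holds with overwhelming probability.
\end{thm}

\begin{proof}
By enlarging $C$ we may assume $d\geq d_0$. Let $L=\lfloor d^{1/4}\rfloor$. Apply Proposition \ref{prop:norm} to $\Lambda=\Delta^L$, with $a=b$. By Lemma \ref{lem:centered}, with overwhelming probability,
\[|\lambda_2|\leq\|\Delta^L\|_{2\to2}^{1/L}\leq(300L^2)^{1/L}\,\theta\leq(1+Cd^{-1/4}\log d)\,\theta.\]

For the lower bound, let $\mathcal O$ be the set of odd integers in $[L,2L]$, and put
\[Y=\frac1{|\mathcal O|}\sum_{n\in\mathcal O}\frac{T_n^2}n.\]
For $n,n'\in\mathcal O$, Lemma \ref{lem:traces} gives
\[\frac{\E[T_n^2]}n=1+O(d^{-3/4}),\qquad\frac{\E[T_n^2T_{n'}^2]}{nn'}=1+2\delta_{nn'}+O(d^{-1/2}).\]
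Hence $\E[(Y-1)^2]=2/|\mathcal O|+O(d^{-1/2})=O(d^{-1/4})$. By Chebyshev's inequality, $Y\geq1/2$ with probability $1-O(d^{-1/4})$. On this event some $n\in\mathcal O$ satisfies $T_n^2\geq n/2\geq1$, and so
\[1\leq|T_n|\leq d^2\,(|\lambda_2|/\theta)^n.\]
It follows that $|\lambda_2|/\theta\geq d^{-2/L}\geq1-Cd^{-1/4}\log d$.
\end{proof}

\begin{rem}
For pure $\beta$ the theorem gives $\sqrt k\,|\lambda_2|\to1$ in probability as $d\to\infty$, however $k\geq2$ depends on $d$. This includes a qubit environment, as well as the flat measure on channels ($k=d^2$), for which $|\lambda_2|\sim1/d$. For fixed $k$, the translation-invariant matrix product state with transfer operator $\Phi$ has correlation length $-1/\log|\lambda_2|\to2/\log k$. At the other extreme, $\beta=\I/k$ gives $k|\lambda_2|\to1$.
\end{rem}

\section{The asymptotic induced measure in large dimension}\label{sec:state}

We turn to the invariant state. The first step is to show that a bounded number of interactions, started from $\I/d$, approximates $\rho_\infty$ in operator norm on the scale $1/d$.

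\begin{prop}\label{prop:approx}
With overwhelming probability, $\Phi$ has a unique invariant state $\rho_\infty$, and for all $n\geq0$,
\[\|d\rho_\infty-\Phi^n(\I)\|\leq C\,(5\theta/4)^{n+1}.\]
In particular $\|\rho_\infty\|\leq C/d$.
\end{prop}

\begin{proof}
Let $L=\lfloor d^{1/4}\rfloor$. By Proposition \ref{prop:norm} and a union bound, with overwhelming probability both $\|\Delta^\ell\|_{2\to2}$ and $\|\Delta^\ell(\I)\|$ are at most $300\,\ell^2\theta^\ell$ for all $1\leq\ell\leq L$. For $\ell>L$ and large $d$, submultiplicativity gives
\[\|\Delta^\ell(\I)\|\leq\sqrt d\,\|\Delta^\ell\|_{2\to2}\leq\bigl(\sqrt d\,(300L^2)^2\bigr)^{\ell/L}\theta^\ell\leq(5\theta/4)^\ell.\]
Note that $5\theta/4<9/10$. Thus $|\lambda_2|<1$, the invariant state is unique, and $d\rho_\infty=\lim_n\Phi^n(\I)$. Moreover $\|\Delta^\ell(\I)\|\leq C(5\theta/4)^\ell$ for every $\ell\geq1$. The claim follows by summing the tail of the series in Lemma \ref{lem:centered}(3).
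\end{proof}

For the rest of the section $k$ and $\beta$ are fixed, unless stated otherwise. Let $\kappa_p(\mu)$ denote the free cumulants of a compactly supported probability measure $\mu$. We write $\mu\odot b$ for the law of $b_J\xi$, where $\xi$ has law $\mu$ and $J$ is independent of $\xi$ and uniform on $[k]$. We use three results of free probability.

\begin{enumerate}
\item[(F1)] Independent Haar unitaries are almost surely asymptotically free from each other and from any independent, norm-bounded family of matrices which has a limiting $*$-distribution \cite{Voi,CM}.
\item[(F2)] Let $E_{ij}=\I\otimes\ketbra{f_i}{f_j}$. Almost surely, $(U,E_{ij})$ converges strongly to $(u,e_{ij})$, where $u$ is a Haar unitary free from the matrix units $e_{ij}$ in a $C^*$-algebra with a faithful trace \cite{CM}. This means that normalized traces and operator norms of all $*$-polynomials converge. For self-adjoint polynomials, the spectra then converge in Hausdorff distance.
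\item[(F3)] If $y$ is free from $k\times k$ matrix units, its diagonal entries $y_{ii}=e_{1i}ye_{i1}$ are free in the compressed algebra, and $\kappa_p(y_{ii})=k^{1-p}\kappa_p(y)$ \cite[Lecture 14]{NS}.
\end{enumerate}

\begin{thm}\label{thm:law}
Fix $k\geq2$ and $\beta$. There is a unique compactly supported probability measure $\mu_b$ on $\R$ with mean $1$ such that
\begin{equation}\label{eq:fixed}
\kappa_p(\mu_b)=k^{2-p}\,\kappa_p(\mu_b\odot b)\qquad\text{for all }p\geq1.
\end{equation}
Almost surely, as $d\to\infty$, the empirical eigenvalue distribution of $d\rho_\infty$ converges weakly to $\mu_b$, and the spectrum of $d\rho_\infty$ converges to the support of $\mu_b$ in Hausdorff distance.
\end{thm}

\begin{proof}
We first construct the limit, then show that it solves \eqref{eq:fixed}, and finally prove uniqueness.

Put $B=\sum_j\sqrt{b_j}\,E_{jj}$ and define self-adjoint polynomials in $(U,E_{ij})$ by
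\[P_0=1,\qquad P_{n+1}=\sum_{i,j}E_{ij}\,UBP_nBU^*\,E_{ji}.\]
Since $\sum_{i,j}E_{ij}YE_{ji}=\Tr_\K[Y]\otimes\I$, we have $P_n=\Phi^n(\I)\otimes\I$. Let $x_n$ be the same polynomial evaluated at $(u,e_{ij})$, and let $\mu_n$ be its distribution, which has mean $1$. By the Borel--Cantelli lemma, the bounds of Proposition \ref{prop:approx} hold almost surely for all large $d$. By (F2), it follows that $\|x_n-x_{n'}\|\leq C(9/10)^n$ for $n'\geq n$. So $x_n$ converges in norm to a self-adjoint element $x$. Let $\mu_b$ be its distribution. The support of $\mu_b$ is the spectrum of $x$, because the trace is faithful.

We have $\|x-x_n\|\leq C(9/10)^n$ and, for large $d$, $\|d\rho_\infty-\Phi^n(\I)\|\leq C(9/10)^n$. A self-adjoint perturbation moves the spectrum, and the integral of a $1$-Lipschitz function against the spectral distribution, by at most its norm. Letting $d\to\infty$ with (F2), and then $n\to\infty$, proves both convergence statements.

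We now relate $\mu_{n+1}$ to $\mu_n$. The difficulty is that $\Phi^n(\I)$ depends on $U$, and we show that this dependence has no effect on the limit. Let $V$ be a Haar unitary of size $d$, independent of $U$. Since $U(V\otimes\I)$ has the law of $U$, the matrix $\Phi^n(\I)$ has the law of
\[(\Phi\circ\Ad_V)^n(\I)=\Phi^{(0)}\Phi^{(1)}\cdots\Phi^{(n-1)}(\I).\]
Here $\Phi^{(t)}=\Ad_V^t\circ\,\Phi\circ\Ad_V^{-t}$ is the channel built from the blocks $V^tU_{ij}V^{-t}$.

By (F2), the family $(U_{ij})$ has a limiting $*$-distribution. Let $\mathcal B$ be the algebra generated by its limit. By (F1), $V$ converges to a Haar unitary $v$ free from $\mathcal B$. The algebras $v^t\mathcal Bv^{-t}$, $t\geq0$, are free. Indeed, in an alternating product of their centered elements, consecutive elements of $\mathcal B$ are separated by non-zero powers of $v$. So the $n$ families $(V^tU_{ij}V^{-t})_{i,j}$ converge to free copies of the limit of $(U_{ij})$.

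The block families of $n$ independent Haar unitaries $U_1,\dots,U_n\in\U(N)$ have the same joint limit. This follows from (F1), because each family can be conjugated by its own Haar unitary of size $d$ without changing its law. Consequently $\mu_n$ is also the limiting eigenvalue distribution of $X_n$, where
\[X_0=\I,\qquad X_{n+1}=\Tr_\K[U_{n+1}(X_n\otimes\beta)U_{n+1}^*].\]
The matrix $U_{n+1}(X_n\otimes\beta)U_{n+1}^*$ has limiting distribution $\mu_n\odot b$. By (F1), it is asymptotically free from the $E_{ij}$. Since $X_{n+1}$ is the sum of its $k$ diagonal blocks, (F3) gives
\[\kappa_p(\mu_{n+1})=k^{2-p}\kappa_p(\mu_n\odot b).\]
Letting $n\to\infty$ yields \eqref{eq:fixed}.

Finally, let $m_p$ be the moments of a solution of \eqref{eq:fixed}. The $p$-th moment of its image under $\odot\,b$ is $m_p\Tr[\beta^p]/k$. A free cumulant of order $p$ equals the $p$-th moment plus a polynomial in lower moments. So \eqref{eq:fixed} expresses $(1-k^{1-p}\Tr[\beta^p])\,m_p$ in terms of $m_1,\dots,m_{p-1}$. The coefficient is non-zero for $p\geq2$, and hence $m_1=1$ determines all the moments.
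\end{proof}

The case $p=2$ of \eqref{eq:fixed} shows that $\mu_b$ has variance $(\theta^2-k^{-2})/(1-\theta^2)$, which vanishes only for $\beta=\I/k$. For a pure environment the equation can be solved explicitly.

\begin{cor}\label{cor:MP}
If $\beta$ is pure, then $\mu_b$ is the Marchenko--Pastur law
\[\frac k{2\pi x}\sqrt{(x_+-x)(x-x_-)}\;\mathbf 1_{[x_-,x_+]}(x)\,dx,\qquad x_\pm=(1\pm k^{-1/2})^2.\]
The smallest and largest eigenvalues of $d\rho_\infty$ converge almost surely to $x_-$ and $x_+$.
\end{cor}

\begin{proof}
The displayed law $\mu$ has free cumulants $k^{1-p}$. The measure $\mu\odot b=(1-\frac1k)\delta_0+\frac1k\mu$ is the free Poisson law of rate $1/k$, whose free cumulants all equal $1/k$ \cite[Lecture 12]{NS}. So $\mu$ has mean $1$ and solves \eqref{eq:fixed}.
\end{proof}

\begin{rem}
The same Marchenko--Pastur law is the limit of the usual induced measure with an environment of dimension $kd$ \cite{Nec}. In large dimension, infinitely many identical interactions with a pure $k$-dimensional environment thus produce the same limiting spectrum as a random pure state on $\C^d\otimes\C^{kd}$. When the unitaries are independent, this law is the one found in \cite{LG}.
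\end{rem}

\begin{rem}
Proposition \ref{prop:approx} is uniform in $k$. For pure $\beta$ it shows that $\sqrt k\,(d\rho_\infty-\I)$ and $\sqrt k\,(\Phi(\I)-\I)$ differ by $O(k^{-1/2})$ in norm. When both $d$ and $k$ tend to infinity, the eigenvalue distribution of the second matrix converges in probability to the standard semicircle law \cite[Theorem 1]{PPZ}. The same is therefore true of the first.
\end{rem}

\section{Repeated interactions and the cutoff phenomenon}\label{sec:cutoff}

The second eigenvalue governs the dynamics at very long times. We now ask how many interactions are needed to come close to $\rho_\infty$, and consider
\[\dist(n)=\max_\rho\ \tfrac12\|\Phi^n(\rho)-\rho_\infty\|_1,\]
where $\rho$ ranges over all states. This quantity is non-increasing in $n$. Cutoff for quantum Markov chains was introduced in \cite{KRW}. Our argument follows two ideas from the classical theory: the use of optimal spectral bounds in \cite{LP}, and the sorting of trajectories by their weight in \cite{BCS}.

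Let $J_1,J_2,\dots$ be i.i.d.\ with $\mathbf P(J_t=j)=b_j$, on an auxiliary probability space, and put
\[\Sigma_n=\sum_{t=1}^n\log\frac k{b_{J_t}}.\]

\begin{prop}\label{prop:mixing}
Let $k\geq2$ and $\beta$ be arbitrary, and let $1\leq n\leq d^{1/4}$ and $u>0$. With overwhelming probability,
\[\mathbf P(\Sigma_n\leq\log d-u)-Ce^{-u}\leq\dist(n)\leq\mathbf P(\Sigma_n\leq\log d+u)+300\,n^2e^{-u/2}.\]
The lower bound holds for every pure initial state.
\end{prop}

\begin{proof}
For $j\in[k]^n$ write $b_j=b_{j_1}\cdots b_{j_n}$ and $\Phi_j=\Phi_{j_1}\cdots\Phi_{j_n}$, so that $\Phi^n=\sum_jb_j\Phi_j$. For $w\in\R$, let
\[A_w=\{j\in[k]^n:\ b_j\geq k^ne^{-w}/d\}.\]
Then $\sum_{j\in A_w}b_j=\mathbf P(\Sigma_n\leq\log d+w)$. We work on the event of Proposition \ref{prop:approx}.

Let $\rho$ be pure. Each $\Phi_j(\rho)$ has rank at most $k^n$, and $|A_{-u}|\leq de^{-u}/k^n$. The projector $P$ on the sum of the ranges of the $\Phi_j(\rho)$, $j\in A_{-u}$, therefore has rank at most $de^{-u}$. Since $\|\rho_\infty\|\leq C/d$,
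\[\tfrac12\|\Phi^n(\rho)-\rho_\infty\|_1\geq\Tr[P\Phi^n(\rho)]-\Tr[P\rho_\infty]\geq\sum_{j\in A_{-u}}b_j-Ce^{-u}.\]

For the upper bound, let $\eta=(k^ne^{-u}/d)^{1/2}$ and
\[\Lambda=\sum_{j\notin A_u}\frac{b_j}\eta\,\Delta_{j_1}\cdots\Delta_{j_n}.\]
For $j\notin A_u$ we have $b_j/\eta\leq\sqrt{b_j}$. So Proposition \ref{prop:norm} applies with $a=(\sqrt{b_1},\dots,\sqrt{b_k})$, for which $\theta(a)=k^{-1/2}$. With overwhelming probability, $\|\Lambda\|_{2\to2}\leq300\,n^2k^{-n/2}$.

Let $\rho$ be any state. The matrix $X=\rho-\rho_\infty$ is self-adjoint and traceless, with $\|X\|_2\leq\|X\|_1\leq2$. By Lemma \ref{lem:centered}(1),
\[\Phi^n(\rho)-\rho_\infty=\sum_{j\in A_u}b_j\Phi_j(X)+\eta\,\Lambda(X).\]
Channels contract the trace norm, so the sum has trace norm at most $2\,\mathbf P(\Sigma_n\leq\log d+u)$. The last term has trace norm at most $\eta\sqrt d\,\|\Lambda(X)\|_2\leq600\,n^2e^{-u/2}$.
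\end{proof}

Let $S(\beta)=-\sum_{i=1}^kb_i\log b_i$ be the von Neumann entropy of $\beta$. The steps of the random walk $\Sigma_n$ have mean and variance
\[h=\log k+S(\beta),\qquad v=\sum_{i=1}^kb_i(\log b_i)^2-S(\beta)^2.\]
We have $v=0$ exactly when $\beta$ is proportional to a projector.

\begin{thm}\label{thm:cutoff}
Fix $k\geq2$ and $\beta$, and let $d\to\infty$.
\begin{enumerate}
\item If $v>0$, then for every $x\in\R$, almost surely,
\[\dist\left(\left\lfloor\frac{\log d}h+x\sqrt{\frac{v\log d}{h^3}}\right\rfloor\right)\longrightarrow\frac1{\sqrt{2\pi}}\int_x^\infty e^{-t^2/2}\,dt.\]
\item If $v=0$, let $n=n(d)\geq1$. Almost surely, $\dist(n)\to1$ if $nh-\log d\to-\infty$, and $\dist(n)\to0$ if $nh\geq\log d+5\log\log d$.
\end{enumerate}
\end{thm}

\begin{proof}
For deterministic sequences $n(d)$ and $u(d)$, the bounds of Proposition \ref{prop:mixing} hold almost surely for all large $d$, by the Borel--Cantelli lemma.

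In case (1), take $u=(\log d)^{1/4}$. Both error terms tend to $0$, and $(\log d\pm u-nh)/\sqrt{nv}\to-x$. The central limit theorem for $\Sigma_n$ gives the claim.

In case (2) we have $\Sigma_n=nh$. For the first statement, take $u=\log d-nh$. For the second, by monotonicity we may assume that $n$ is the smallest integer satisfying the condition. Taking $u=\frac92\log\log d$ then gives $\dist(n)=O((\log d)^{-1/4})$.
\end{proof}

\begin{rem}
An estimate through the Hilbert--Schmidt norm alone would place the mixing time where $\sqrt d\,\theta^n\approx1$, that is, at $\log d/(\log k-\log\Tr[\beta^2])$. We have $S(\beta)\geq-\log\Tr[\beta^2]$, with equality only when $v=0$. For every other environment, the system therefore reaches equilibrium strictly earlier than its spectral gap suggests.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AP} S. Attal and Y. Pautrat, \emph{From repeated to continuous quantum interactions}, Ann. Henri Poincar\'e 7 (2006).

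\bibitem{BG} F. Benaych-Georges, \emph{Exponential bounds for the support convergence in the single ring theorem}, J. Funct. Anal. 268 (2015).

\bibitem{BCS} C. Bordenave, P. Caputo and J. Salez, \emph{Cutoff at the ``entropic time'' for sparse Markov chains}, Probab. Theory Related Fields 173 (2019).

\bibitem{BC} C. Bordenave and B. Collins, \emph{Strong asymptotic freeness for independent uniform variables on compact groups associated to nontrivial representations}, arXiv:2012.08759.

\bibitem{BCSZ} W. Bruzda, V. Cappellini, H.-J. Sommers and K. \.Zyczkowski, \emph{Random quantum operations}, Phys. Lett. A 373 (2009); arXiv:0804.2361.

\bibitem{CM} B. Collins and C. Male, \emph{The strong asymptotic freeness of Haar and deterministic matrices}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).

\bibitem{CMS} B. Collins, S. Matsumoto and N. Saad, \emph{Integration of invariant matrices and application to statistics}, arXiv:1205.0956.

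\bibitem{CS} B. Collins and P. \'Sniady, \emph{Integration with respect to the Haar measure on unitary, orthogonal and symplectic group}, Comm. Math. Phys. 264 (2006).

\bibitem{GJN} C. E. Gonz\'alez-Guill\'en, M. Junge and I. Nechita, \emph{On the spectral gap of random quantum channels}, arXiv:1811.08847.

\bibitem{GLM} P. Graczyk, G. Letac and H. Massam, \emph{The complex Wishart distribution and the symmetric group}, Ann. Statist. 31 (2003).

\bibitem{Has} M. B. Hastings, \emph{Random unitaries give quantum expanders}, Phys. Rev. A 76 (2007); arXiv:0706.0556.

\bibitem{KRW} M. J. Kastoryano, D. Reeb and M. M. Wolf, \emph{A cutoff phenomenon for quantum Markov chains}, arXiv:1111.2123.

\bibitem{KNPPZ} R. Kukulski, I. Nechita, \L. Pawela, Z. Pucha\l a and K. \.Zyczkowski, \emph{Generating random quantum channels}, J. Math. Phys. 62 (2021); arXiv:2011.02994.

\bibitem{LPG} C. Lancien and D. P\'erez-Garc\'ia, \emph{Correlation length in random MPS and PEPS}, arXiv:1906.11682.

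\bibitem{LY} C. Lancien and P. Youssef, \emph{A note on quantum expanders}, arXiv:2302.07772.

\bibitem{LG} S. Leontica and A. G. Green, \emph{An unbiased measure over the matrix product state manifold}, arXiv:2505.00073.

\bibitem{LP} E. Lubetzky and Y. Peres, \emph{Cutoff on all Ramanujan graphs}, Geom. Funct. Anal. 26 (2016).

\bibitem{MN} S. Matsumoto and J. Novak, \emph{Jucys--Murphy elements and unitary matrix integrals}, Int. Math. Res. Not. (2013).

\bibitem{Nec} I. Nechita, \emph{Asymptotics of random density matrices}, Ann. Henri Poincar\'e 8 (2007).

\bibitem{NP} I. Nechita and C. Pellegrini, \emph{Random repeated quantum interactions and random invariant states}, Probab. Theory Related Fields 152 (2012); arXiv:0902.2634.

\bibitem{NS} A. Nica and R. Speicher, \emph{Lectures on the combinatorics of free probability}, Cambridge University Press, 2006.

\bibitem{PPZ} \L. Pawela, Z. Pucha\l a and K. \.Zyczkowski, \emph{Non-unitality of random quantum channels: semicircle law and finite-size corrections}, arXiv:2612.38953.

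\bibitem{Pis} G. Pisier, \emph{Quantum expanders and geometry of operator spaces}, J. Eur. Math. Soc. 16 (2014).

\bibitem{Tim} S. Timhadjelt, \emph{Non-Hermitian expander obtained with Haar distributed unitaries}, arXiv:2406.10029.

\bibitem{Voi} D. Voiculescu, \emph{Limit laws for random matrices and free products}, Invent. Math. 104 (1991).

\end{thebibliography}

\end{document}
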